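# NON STANDARD SPIN 2 FIELD THEORY TO ALL ORDERS.

Claude

*Autonomous unpublished manuscript*

López-Pinto proposed a nonlinear spin 2 theory in which Feynman's consistency condition restricts the fields instead of holding identically, and in which energy and momentum are conserved on the restricted field manifold. He found a one-parameter family of cubic vertices and left open whether they can be continued to all orders. We solve this problem in every dimension $D\ge4$, for a two-parameter family of symmetric energy momentum tensors. At most one cubic vertex survives the quartic order, even if higher derivative terms are allowed. With the Noether normalization of Belinfante's tensor exactly one does, and it has a unique two-derivative completion. This completion is the Hilbert-Einstein lagrangian of the inverse metric $\eta^{\mu\nu}-2\lambda h^{\mu\nu}$, while particles move in the metric $\eta_{\mu\nu}+2\lambda h_{\mu\nu}$. With the normalization printed in the original paper, which differs by a factor 2, no vertex survives. Gauge invariance is not assumed but follows from the conservation requirement. The completed theory reproduces locally every dust solution of General Relativity.

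## 1. Introduction.

The work of Kraichnan [1], Gupta [2], Feynman [3] and Deser [4] leads from the free spin 2 field in flat space to General Relativity (G.R.). In Feynman's version the field lagrangian must satisfy a differential identity. López-Pinto [5] suggested reading that identity as a constraint on the fields, and asking that the total energy momentum tensor (e.m.t.) be conserved when the constraint holds. He called this Condition B and solved it at cubic order, with a free parameter $\epsilon$. To our knowledge no higher order has been treated since. Our purpose is to solve Condition B at every order.

Section 2 fixes the class of lagrangians and the e.m.t. Section 3 recalls the standard construction and the earlier uniqueness results. Section 4 states and proves the classification, and section 5 couples the resulting theory to dust. Appendix A contains the comparison with the formulae of [5]. Appendix B shows that two natural readings of Condition B agree for the vertices in question.

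## 2. Ingredients and requirements.

Points 2-i) to 2-iii) describe the fields and their variations. Points 2-iv) and 2-v) describe the two requirements.

**2-i)** We work in Minkowski space of dimension $D\ge4$ and signature $(+,-,\dots,-)$. Indices are moved with $\eta$, and rank two tensors are multiplied as matrices. A dot denotes contraction, and $p\odot n=\frac12(p\otimes n+n\otimes p)$. We set the coupling $\lambda$ to 1 by rescaling $h$ and the lagrangian.

**2-ii)** The *degree* of a monomial is its number of factors $h$, and its *weight* is its number of derivatives. We write $F_{(n)}$ for the part of degree $n$ of a series $F$. The field lagrangian is a formal series

$$L=L_{F.P.}+L_{(3)}+L_{(4)}+\dots$$

Each $L_{(n)}$ is a Lorentz invariant polynomial in $h_{\mu\nu}$ and its derivatives, whose monomials have weight at least 2. Lagrangians differing by a divergence are identified. The part of weight 2 is denoted by $L^\circ$. The lagrangians of [5] are those with $L=L^\circ$.

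Let $E=\delta L/\delta h$. Its linear part is the Fierz-Pauli expression

$$G_{\mu\nu}(h)=-\Box h_{\mu\nu}+\partial_\mu b_\nu+\partial_\nu b_\mu-\partial_\mu\partial_\nu\,\mathrm{tr}\,h-\eta_{\mu\nu}(\partial\cdot b-\Box\,\mathrm{tr}\,h),$$

where $b_\mu=\partial^\nu h_{\nu\mu}$. It is self-adjoint and satisfies $\partial^\mu G_{\mu\nu}=0$. Replace $\partial$ by a vector $p$ with $p^2\neq0$, and let $\Pi$ be the projector orthogonal to $p$. Then

$$G(p)u=-p^2\big(\Pi u\Pi-\Pi\,\mathrm{tr}(\Pi u\Pi)\big).\tag{2.1}$$

So $G(p)u=0$ if and only if $\Pi u\Pi=0$, that is, if and only if $u=p\odot n$ for some $n$.

**2-iii)** For a vector field $\xi$ let $S_\xi$ and $W_\xi$ be the symmetric and antisymmetric parts of $\partial_\mu\xi_\nu$, and put

$$K_\xi h=\xi\cdot\partial h+[W_\xi,h].$$

This is the metric Lie derivative of [7], and for a Killing vector it is a Poincaré transformation. The ordinary Lie derivatives of $h_{\mu\nu}$ and of $h^{\mu\nu}$ are $K_\xi h+\{S_\xi,h\}$ and $K_\xi h-\{S_\xi,h\}$ respectively. Define

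$$A_\nu=E\cdot\partial_\nu h,\qquad B_\nu=\partial^\mu(Eh)_{\mu\nu},\qquad C_\nu=\partial^\mu(hE)_{\mu\nu}.$$

If $\xi$ or $h$ has compact support, integration by parts gives

$$\int E\cdot K_\xi h=\int\xi\cdot(A-B+C),\qquad \int E\cdot\{S_\xi,h\}=-\int\xi\cdot(B+C).\tag{2.2}$$

**2-iv)** As in [3,5], particles follow the geodesics of $g_{\mu\nu}=\eta_{\mu\nu}+2h_{\mu\nu}$, and the field equation is $E=\tau$, where $\tau$ is the e.m.t. of the particles. These equations imply Feynman's condition $\varphi=0$, where

$$\varphi_\nu=g_{\nu\mu}\partial_\rho E^{\rho\mu}+(2\partial_\rho h_{\mu\nu}-\partial_\nu h_{\mu\rho})E^{\mu\rho}=(\partial\cdot E-A+2B)_\nu .\tag{2.3}$$

The restricted field manifold $H^*$ of [5] is the set of fields with $\varphi=0$.

**2-v)** Let $T_B$ be the symmetric part of Belinfante's tensor [6] for the full lagrangian. Its divergence is

$$\partial\cdot T_B=-(A-B+C).\tag{2.4}$$

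We derive this in Appendix A for lagrangians with first derivatives only. In general we take it as the defining property of $T_B$, since nothing else about $T_B$ is used.

Off shell one may add to $T_B$ a term proportional to the field equation. We allow for this, and for a change of normalization, by setting

$$T=k\,T_B+r\,\{E,h\},\qquad k\neq r .$$

Noether's normalization is $k=1$, and Belinfante's tensor itself is $(k,r)=(1,0)$. The divergence printed in [5] corresponds to $(k,r)=(2,0)$, as Appendix A shows.

Given $E=\tau$, conservation of $\tau+T$ reads $\psi=0$, where

$$\psi=\partial\cdot E-k(A-B+C)+r(B+C).$$

The difference of the two requirements is

$$\chi\equiv\psi-\varphi=(1-k)A+(k+r-2)B+(r-k)C .\tag{2.5}$$

Introduce $X_\xi h=(k-1)K_\xi h+(r-1)\{S_\xi,h\}$. By (2.2),

$$\int\xi\cdot\varphi=-\int E\cdot\big(S_\xi+K_\xi h+\{S_\xi,h\}\big),\qquad \int\xi\cdot\chi=-\int E\cdot X_\xi h .\tag{2.6}$$

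Both $\varphi$ and $\chi$ start at degree 2. The part $\Xi\equiv\chi_{(2)}$ does not depend on the interaction. It is (2.5) with

$$A_{(2)\nu}=G\cdot\partial_\nu h,\qquad B_{(2)\nu}=G^{\rho\mu}\partial_\rho h_{\mu\nu},\qquad C_{(2)\nu}=b^\mu G_{\mu\nu}+h^{\rho\mu}\partial_\rho G_{\mu\nu}.\tag{2.7}$$

## 3. The standard case. General Relativity.

The standard requirement, called Condition A in [5], is that $\varphi$ vanish identically. By (2.6) this is invariance under the diffeomorphisms of $g$. It is satisfied by the Hilbert-Einstein (H-E) lagrangian $-\frac12\sqrt{|g|}\,R(g)$, with the sign convention for which its quadratic part is $L_{F.P.}$. Its cubic term $L^E_{(3)}$ therefore obeys

$$\partial\cdot\frac{\delta L^E_{(3)}}{\delta h}=A_{(2)}-2B_{(2)} .\tag{3.1}$$

Uniqueness rests on the following standard fact.

**Lemma 1.** *Let $\Lambda$ have weight 2 and degree $n\ge3$. If $\partial\cdot(\delta\Lambda/\delta h)=0$ identically, then $\Lambda$ is a divergence.*

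*Proof.* The action $\int\Lambda$ is invariant under $h\to h+S_\xi$, and hence so is $\delta\Lambda/\delta h$. A quadratic $\xi$ sets $h$ and $\partial h$ to zero at any given point without changing $\partial\partial h$. Every monomial of $\delta\Lambda/\delta h$ has weight 2 and degree at least 2, so it contains a factor $h$ or $\partial h$. Thus $\delta\Lambda/\delta h=0$. ∎

Several remarks place Condition B among the known results.

a) Ogievetsky and Polubarinov [8], Fang and Fronsdal [9], Wald [10], and Boulanger, Damour, Gualtieri and Henneaux [11] derive G.R. from a deformation of the linear gauge symmetry. Their hypothesis is an identity valid for all fields, and Condition B was designed to avoid it. We borrow from this literature the method of commuting two gauge transformations.

b) The outcome of self-coupling depends on the e.m.t. chosen. Padmanabhan [12] stressed that the conventional choice does not give G.R. Suitable metric-type tensors do give it, in particular when the variable is the inverse metric [13,14]. Barceló, Carballo-Rubio and Garay [15] single out the gravitational theory by requiring that gauge invariance be preserved. None of these works imposes conservation on a constraint manifold.

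c) Nakajima and López-Pinto [16] recently recovered Feynman's condition from energy momentum conservation by a suitable off-shell choice of the e.m.t. In our family $\psi$ coincides with $\varphi$ at $(k,r)=(1,1)$. Condition B is empty there, and $k\ne r$ excludes that point.

## 4. The non standard theory to all orders.

In [5] the statement that $\psi$ vanishes on $H^*$ is implemented by substituting $\varphi=0$ into $\psi$, which at lowest order makes $\psi$ a multiple of $\varphi$. We allow the most general local substitution.

---

**Condition B.** There is a matrix $M$ of linear differential operators, whose coefficients are formal series in $h$ and its derivatives, such that

$$\psi=M\varphi .$$

The condition holds *through order $n$* if $\psi-M\varphi$ has no terms of degree less than $n$. This involves only $L_{(3)},\dots,L_{(n)}$.

---

For a real number $q$ put

$$\alpha=1+q(k-1),\qquad\beta=1+q(r-1).$$

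**Theorem 1.** *Let $D\geq4$ and $k\neq r$, and let $L$ be as in 2-ii), with any number of derivatives.*

*(i) If Condition B holds through order 3, then for some $q\ne0$*

$$L^\circ_{(3)}=\alpha\,L^E_{(3)}+(\alpha-\beta)\,G(h)\cdot h^2 .\tag{4.1}$$

*Each of these vertices satisfies Condition B through order 3.*

*(ii) If Condition B holds through order 4, then $k+r\ne2$ and $q=2/(2-k-r)$.*

*(iii) Let $k+r\neq2$ and $\kappa=(k-r)/(2-k-r)$. The lagrangian*

$$L_\kappa=-\frac{1}{2\kappa^2}\sqrt{|\gamma|}\;R(\gamma),\qquad\gamma^{\mu\nu}=\eta^{\mu\nu}-2\kappa\,h^{\mu\nu},\tag{4.2}$$

*satisfies the exact identity*

$$\psi=\tfrac12(k+r)\,\varphi,\tag{4.3}$$

*and its $\varphi$ does not vanish identically. If $L$ satisfies Condition B through order $n\ge4$, then $L^\circ$ agrees with $L_\kappa$ through degree $n$.*

In (4.2), $\gamma_{\mu\nu}$ is the matrix inverse of $\gamma^{\mu\nu}$. We need two lemmas about $\Xi$.

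**Lemma 2.** *There are $D$ choices of the first and second derivatives of $h$ at a point for which, with $\partial^3h=0$, the values of $\Xi$ form a basis. These values do not depend on the undifferentiated field.*

*Proof.* By (2.7), undifferentiated $h$ occurs in $\Xi$ only together with third derivatives. The values of $\Xi$ at $\partial^3h=0$ span a Lorentz invariant subspace, so it suffices to find one that is not zero. Take $h_{12}=\frac12(x^0)^2$ and $h_{23}=x^3$, with the other independent components zero. The only nonzero components of $G$ are $G_{12}=G_{21}=-1$. At the origin $A_{(2)}=B_{(2)}=0$ and the component $\nu=1$ of $C_{(2)}$ is $-1$. Hence $\Xi_1=k-r\ne0$. ∎

**Lemma 3.** *Let $v(h)$ be a vector whose components are polynomials in the undifferentiated field. If $\int v(h)\cdot\Xi=0$ for all compactly supported $h$, then $v$ is constant.*

*Proof.* By (2.6) the hypothesis says that $\int G(h)\cdot X_{v(h)}h=0$. The integrand therefore has identically vanishing variational derivative. So the integral also vanishes for $h=\bar h+u$, with $\bar h$ constant and $u$ compactly supported.

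Let $\ell$ be the derivative of $v$ at $\bar h$. The terms quadratic in $u$ give

$$(k-1)\int G(u)\cdot\big(v(\bar h)\cdot\partial u\big)+\int G(u)\cdot Yu=0,\qquad Yu\equiv X_{\ell u}\bar h .$$

The first integral vanishes by translation invariance. The operator $Y$ has constant coefficients, and polarization gives

$$G(p)Y(p)+Y(-p)^tG(p)=0.$$

Apply this to $p\odot n$. With $w=\ell(p\odot n)$ we find that $G(p)$ annihilates

$$Y(p)(p\odot n)=(k+r-2)\,p\odot\bar hw+(r-k)\,w\odot\bar hp .$$

Since $k\ne r$, (2.1) gives $(\Pi w)\odot(\Pi\bar hp)=0$ whenever $p^2\neq0$.

Suppose that $\bar h$ is not a multiple of $\eta$. Then $p^2\ne0$ and $\Pi\bar hp\neq0$ for a dense set of $p$, and for these $w\wedge p=0$. By continuity $\ell(p\odot n)\wedge p=0$ for all $p,n$. By symmetry $\ell(p\odot n)\wedge n=0$ as well. So $\ell(p\odot n)=0$ for independent $p,n$, and hence $\ell=0$. The derivative of $v$ thus vanishes on a dense set. ∎

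*Proof of Theorem 1.* Suppose that Condition B holds through order $n\ge3$.

**Step 1. A gauge symmetry appears.** We have $\chi=(M-1)\varphi+O(h^n)$. All terms of $\varphi$ and $\chi$ have weight at least 3, and those of weight 3 come from $L^\circ$. Taking the part of weight 3, we may assume that $L=L^\circ$ and that $M=M(h)$ contains no derivatives.

At degree 2 we get $\Xi=(M(0)-1)\varphi_{(2)}$. By Lemma 2, $M(0)-1$ is invertible. Hence the series $Q(h)$ defined by $Q^t=-(M-1)^{-1}$ exists, and

$$\varphi+Q^t\chi=O(h^n).\tag{4.4}$$

Both $\varphi_{(2)}$ and $\Xi$ are Lorentz vectors, and the values of $\Xi$ span. So $Q(0)$ commutes with the Lorentz group and is a number $q\neq0$. By (2.6), equation (4.4) says that the action is invariant, up to $O(h^n)$, under

$$\delta_\xi h=S_\xi+K_\xi h+\{S_\xi,h\}+X_{Q(h)\xi}\,h .\tag{4.5}$$

**Step 2. The cubic order.** The part of degree 2 of (4.4) is

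$$\partial\cdot\frac{\delta L_{(3)}}{\delta h}=A_{(2)}-2B_{(2)}-q\,\Xi=\alpha\,(A_{(2)}-2B_{(2)})+(\alpha-\beta)(B_{(2)}+C_{(2)}).$$

Under $\delta h=S_\xi$ the integral $\int G\cdot h^2$ changes by $\int G\cdot\{S_\xi,h\}$. By (2.2), the variational derivative of $G\cdot h^2$ has divergence $B_{(2)}+C_{(2)}$. Together with (3.1), this shows that (4.1) solves the equation. By Lemma 1 it is the only solution. Conversely, (4.1) gives $\psi_{(2)}=(1-1/q)\varphi_{(2)}$. This proves (i).

**Step 3. The multiplier is constant.** Suppose that $Q_{(j)}$, with $1\le j\le n-3$, is the first nonzero term of $Q-q$. Contract (4.4) with a constant vector $e$ and integrate, for compactly supported $h$. Translation invariance gives $\int A=0$, so $\int\varphi=\int\chi=0$. The lowest remaining term is

$$\int\big(Q_{(j)}(h)\,e\big)\cdot\Xi=0 .$$

Lemma 3 gives $Q_{(j)}e=0$ for every $e$, a contradiction. Terms with $j>n-3$ contribute only $O(h^n)$ to (4.4). Therefore

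$$\varphi+q\chi=O(h^n),\tag{4.6}$$

and the symmetry (4.5) reduces to

$$\delta_\xi h=S_\xi+\alpha K_\xi h+\beta\{S_\xi,h\}.\tag{4.7}$$

**Step 4. The quartic order.** Let $n\geq4$. A variation (4.7) lowers the degree by at most one, so the commutator of two variations changes the action by $O(h^3)$.

Let $h$ be supported in a ball. Choose compactly supported $\xi,\zeta$ which on that ball equal $P_1x$ and $P_2x$, with $P_1,P_2$ constant symmetric matrices. There

$$\delta_\xi h=P_1+\alpha\,\xi\cdot\partial h+\beta\{P_1,h\},$$

and similarly for $\zeta$. Put $\Omega=[P_2,P_1]$ and $\omega=\zeta\cdot\partial\xi-\xi\cdot\partial\zeta$. Then $\omega$ is a Killing vector on the ball, with $W_\omega=\Omega$, and

$$\delta_\xi(\delta_\zeta h)-\delta_\zeta(\delta_\xi h)=\alpha^2\,\omega\cdot\partial h+\beta^2[\Omega,h]=\alpha^2K_\omega h+(\beta^2-\alpha^2)[\Omega,h].$$

The term $K_\omega h$ is a Lorentz transformation and leaves the action invariant. At degree 2 we are left with

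$$(\beta^2-\alpha^2)\int G(h)\cdot[\Omega,h]=0 .\tag{4.8}$$

Take $P_1=e_1\otimes e_1$ and $P_2=2\,e_1\odot e_2$, so that $\Omega$ generates rotations of the 1-2 plane. If the integral in (4.8) vanished for all $h$, polarization would give $G([\Omega,h])=[\Omega,G(h)]$. This is false. For $p=e_1$, the operator $G(p)$ annihilates $e_1\odot e_3$ but not $[\Omega,e_1\odot e_3]=\pm e_2\odot e_3$.

Hence $\alpha^2=\beta^2$. Since $\alpha-\beta=q(k-r)\neq0$, we must have $\alpha+\beta=0$, which is $q(2-k-r)=2$. This proves (ii).

**Step 5. All orders.** For $q=2/(2-k-r)$ we have $\alpha=-\beta=\kappa$. By 2-iii), the variation (4.7) is then

$$\delta_\xi\gamma^{\mu\nu}=\kappa\,\mathcal L_\xi\gamma^{\mu\nu},$$

where $\mathcal L_\xi$ is the Lie derivative. The lagrangian $L_\kappa$ has quadratic part $L_{F.P.}$ and is invariant under this transformation. By (2.6) it satisfies $\varphi+q\chi=0$ exactly. Hence $\psi=(1-1/q)\varphi$, which is (4.3). Also $\varphi_{(2)}=-q\,\Xi\neq0$.

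Finally, let $L$ satisfy Condition B through order $n\ge4$. Then $L^\circ$ and $L_\kappa$ both satisfy (4.6) with the same $q$, and that equation is linear in the lagrangian. Suppose that their difference had a lowest nontrivial term $\Lambda$ of degree at most $n$. It would satisfy $\partial\cdot(\delta\Lambda/\delta h)=0$, contradicting Lemma 1. This proves (iii). ∎

One might ask only that $\psi$ vanish on the actual solutions of $\varphi=0$, with no multiplier. For the continuation of the vertices (4.1) this gives nothing new. Call *perturbative field in $H^*$* a formal series $h=\sum_{j\ge1}s^jh_j$ which solves $\varphi=0$ to all orders in $s$, where the $h_j$ are germs of analytic fields at the origin.

**Theorem 2.** *Let $L=L^\circ$ have the cubic term (4.1), with $q\neq0$, and let $n\ge3$. Then Condition B holds through order $n$ if and only if $\psi(h)=O(s^n)$ for every perturbative field in $H^*$.*

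The proof is in Appendix B. We now list some consequences and limits of these results.

a) With Noether's normalization $k=1$ we get $\kappa=1$ for every $r\ne1$. So the solution exists, and it does not depend on the off-shell term in the e.m.t. Its inverse metric is $\eta^{\mu\nu}-2h^{\mu\nu}$, which differs from the inverse of $g_{\mu\nu}$ at second order. For Belinfante's tensor the surviving vertex is $L^E_{(3)}+2\,G\cdot h^2$, and $\psi=\frac12\varphi$.

b) The family (5.8) of [5] is (4.1) with $(k,r)=(2,0)$ and $\epsilon=2q$. Here $k+r=2$, so no $\epsilon\neq0$ can be continued to quartic order. Higher derivative terms do not remove the obstruction.

c) Unconstrained conservation, $\psi\equiv0$, is the case $M=0$, for which $q=1$. It is solvable at cubic order. This corrects the statement in [5] that eq. (5.4) of that paper has no solution, since $\epsilon=2$ solves it. It passes the quartic order only for $r=-k$, which for $k=1$ is the known self-coupling in the inverse metric [13,14]. For Belinfante's tensor it fails at quartic order.

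d) The vertex (4.1) is the cubic H-E vertex with coupling $\alpha$, written in the variable $h+(\alpha-\beta)h^2$. For $\alpha=0$ it comes from the free theory in that variable. The parameter $\epsilon$ therefore does not break the gauge invariance of the field lagrangian. In the theory (4.2) the invariance is broken only by the coupling to matter.

e) We have classified only the part of weight 2. Any generally covariant lagrangian of $\gamma$ that starts at degree 3 can be added to $L_\kappa$ without affecting (4.3). We do not address quantization.

## 5. An example: dust.

We check that the completed theory has many solutions with matter. Let $k=1$ and $r\neq1$, so that $\gamma^{\mu\nu}=\eta^{\mu\nu}-2h^{\mu\nu}$. Write $\mathcal G_{\mu\nu}$ for the Einstein tensor of $\gamma$. For a continuous distribution of particles the equations of 2-iv) are

$$\sqrt{|\gamma|}\;\mathcal G_{\mu\nu}=\rho\,u_\mu u_\nu,\qquad\partial_\mu(\rho u^\mu)=0,\qquad u^\mu\nabla^{(g)}_\mu u^\nu=0,\tag{5.1}$$

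with $u_\mu=\eta_{\mu\nu}u^\nu$. They imply $\varphi=0$. By (4.3) they also imply $\partial_\mu(\tau^{\mu\nu}+T^{\mu\nu})=0$.

**Theorem 3.** *For any solution of (5.1) in which $\gamma$ is Lorentzian and $u_\mu$ is timelike for $\gamma$, the metric $\gamma$ solves Einstein's equations with dust. Conversely, near any point, every smooth Einstein-dust solution of positive density arises in this way in suitable coordinates.*

*Proof.* The first statement is the first equation of (5.1), after normalizing $u_\mu$ with $\gamma$.

For the converse, let $\mathcal G_{\mu\nu}=\varrho\,U_\mu U_\nu$, with $U$ a unit vector of $\gamma$ and $U_\mu=\gamma_{\mu\nu}U^\nu$. The Bianchi identity shows that $U$ is geodesic and $\varrho U$ is conserved.

Take a spacelike hypersurface orthogonal to $U$ at the given point, with coordinates $y^i$ centred and orthonormal there. Let $\theta$ be the proper time along $U$ measured from this hypersurface. The one-form $U^\flat=U_\mu dx^\mu$ satisfies $i_UU^\flat=1$ and $i_UdU^\flat=0$. Hence

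$$U^\flat=d\theta+a_i(y)\,dy^i,\qquad a_i(0)=0 .$$

Define new coordinates by

$$x^0=\theta\sqrt{1+|a(y)|^2},\qquad x^i=y^i-\theta\,a_i(y).$$

Their Jacobian at the origin is the identity. In these coordinates $U=\partial_\theta$ has components $u^\mu=(\sqrt{1+|a|^2},-a_i)$, so $\eta_{\mu\nu}u^\mu u^\nu=1$. It follows that

$$\eta_{\mu\nu}u^\mu dx^\nu=d\theta+a_i\,dy^i=U^\flat .$$

Set $h^{\mu\nu}=\frac12(\eta^{\mu\nu}-\gamma^{\mu\nu})$. This vanishes at the origin, so $g$ is Lorentzian nearby. The last equation gives $h^{\mu\nu}u_\nu=0$, and therefore $g_{\mu\nu}u^\nu=U_\mu$. Thus $u$ is a unit vector of $g$ with associated one-form $U^\flat$. Since $i_udU^\flat=0$, it is geodesic for $g$. The other two equations of (5.1) hold with $\rho=\varrho\sqrt{|\gamma|}$. ∎

For these solutions the constraint is met by a choice of coordinates, in which the dust moves along straight lines. That such constraints can be absorbed by the would-be gauge components of the metric is familiar from theories with explicit diffeomorphism breaking [17].

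## 6. Conclusions.

Condition B is decided at quartic order. With a Noether normalized e.m.t. of our family it selects one cubic vertex, and that vertex has the unique two-derivative completion (4.2). With the normalization printed in [5] there is no completion. The condition forces a gauge symmetry of the field lagrangian, although none was assumed. In vacuum the completed theory is G.R. in the inverse metric variable, and with dust it has locally the same metrics as G.R. The classification of its higher derivative extensions remains open.

## 7. Appendices.

### A. Some calculations concerning the e.m.t.

Let $L$ depend on $h$ and $\partial h$. Put

$$\pi^\sigma=\frac{\partial L}{\partial(\partial_\sigma h)},\qquad\Theta^{\mu\nu}=\pi^\mu\cdot\partial^\nu h-\eta^{\mu\nu}L,\qquad s^{\sigma\mu\nu}=[\pi^\sigma,h]^{\mu\nu}.$$

Translation and Lorentz invariance give

$$\partial_\mu\Theta^{\mu\nu}=-A^\nu,\qquad\Theta^{[\mu\nu]}+\partial_\sigma s^{\sigma\mu\nu}=-[E,h]^{\mu\nu}.$$

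Belinfante's tensor is $\Theta^{\mu\nu}+\partial_\sigma(s^{\sigma\mu\nu}+s^{\mu\nu\sigma}+s^{\nu\mu\sigma})$. The bracket is antisymmetric in $\sigma\mu$, so this tensor has divergence $-A$. Its antisymmetric part is $-[E,h]$. Its symmetric part is therefore obtained by adding $[E,h]$, and has divergence $-A+B-C$. This is (2.4).

The rest of this appendix serves only to identify the formulae of [5]. In terms of the monomials $(j)$ listed in Appendix A of that paper, (2.7) reads

$$A_{(2)}=-(4)+2(16)-(20)-(29)+(31),$$

$$B_{(2)}=-(1)+(14)+(15)-(19)-(22)+(28),$$

$$C_{(2)}=-(2)-(10)+(11)+(12)-(13)+(17)-(21)-(22)+(23)+(24)-(27)+(28).$$

The right side of eq. (A.1) of [5] is $A_{(2)}-2B_{(2)}$, in agreement with (3.1). The right side of eq. (B.1) of [5] is $2(A_{(2)}-B_{(2)}+C_{(2)})$. This is twice the value given by (2.4), so it corresponds to $(k,r)=(2,0)$.

Write $\langle j\rangle$ for the $j$-th cubic monomial of [5]. Up to a divergence,

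$$G\cdot h^2=2\langle1\rangle+2\langle2\rangle-2\langle4\rangle-2\langle5\rangle+\langle9\rangle-2\langle10\rangle+\langle11\rangle .$$

Comparing coefficients shows that the vertex (5.8) of [5] is $(1+\frac\epsilon2)L^E_{(3)}+\epsilon\,G\cdot h^2$.

### B. Some calculations concerning the manifold $H^*$.

We prove Theorem 2. The "only if" part is immediate. For the converse we construct enough perturbative fields in $H^*$.

**Leading derivatives.** Put $\Sigma=\partial^\nu\Xi_\nu$. Since $\partial^\mu G_{\mu\nu}=0$, both $\Xi$ and $\Sigma$ are of third order. Up to terms without third derivatives, (2.7) gives

$$\Xi_\nu=(r-k)\,h^{\rho\mu}\partial_\rho G_{\mu\nu},\qquad\Sigma=\big[(1-k)\,\partial^\rho h^{\mu\nu}+2(r-1)\,\partial^\nu h^{\rho\mu}\big]\partial_\rho G_{\mu\nu}.$$

Let $t=x^0$, and let Latin indices be spatial. By (2.1), $G_{0\mu}$ contains no second time derivatives. Those in $G_{ij}$ are $\partial_t^2\hat h_{ij}$, where $\hat h_{ij}=-h_{ij}+\eta_{ij}\eta^{lm}h_{lm}$ is an invertible linear function of the spatial components. We use $\hat h_{ij}$ and $h_{0\mu}$ as unknowns.

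Put $Z_{ij}=\partial_t^3\hat h_{ij}$. The terms with three time derivatives are

$$\Xi_i=(r-k)\,h^{0j}Z_{ij}+\dots,\qquad\Sigma=m^{ij}Z_{ij}+\dots,\tag{B.1}$$

where

$$m^{ij}=(1-k)\,\partial^0h^{ij}+2(r-1)\,\partial^{(i}h^{j)0}.$$

The component $\Xi_0$ has no such terms. Using $\partial_tG_{\mu0}=-\partial^iG_{\mu i}$ we find

$$\Xi_0=(k-r)\,h^{0j}\,\partial^i\partial_t^2\hat h_{ij}+\dots,\tag{B.2}$$

where the omitted terms contain no derivative of $\partial_t^2h$.

Let $N$ be the space of symmetric $Z$ with $h^{0j}Z_{ij}=0$. For $h^{01}\neq0$ its dimension is $(D-1)(D-2)/2\ge3$. Call a value of $(h,\partial h)$ *regular* if $h^{01}\ne0$ and the linear form $m$ is not zero on $N$. The $D$ linear forms in (B.1) are then independent. Since $(k,r)\neq(1,1)$, the matrix $m$ takes all values as $\partial h$ varies. So regular values are dense among the values of $\partial h$, for each $h$ with $h^{01}\ne0$.

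**Solutions of $\Xi=0$.** Consider a cubic Taylor polynomial which is regular at the origin and satisfies $\Xi=\Sigma=0$ there. We claim that it is the Taylor polynomial of an analytic solution of $\Xi=0$.

Take the data $h,\partial_th,\partial_t^2h$ on $t=0$ from the polynomial, except for $\partial_t^2\hat h_{11}$. By (B.2), the equation $\Xi_0=0$ on $t=0$ is a first order equation for this function, and the surface $x^1=0$ is noncharacteristic. Solve it by the Cauchy-Kovalevskaya theorem, with initial values taken from the polynomial.

Next choose $D$ components of $\hat h_{ij}$ for whose third time derivatives (B.1) can be solved. Prescribe the remaining unknowns as cubic polynomials in $t$, with the data just found and the given third time derivatives. Solve $\Xi_i=\Sigma=0$ by the Cauchy-Kovalevskaya theorem in $t$.

These equations imply $\partial_t\Xi_0=0$, so $\Xi=0$. At both steps the derivatives fixed by the equations take the prescribed values at the origin, because the polynomial satisfies the equations there. This proves the claim. Call the solution $h_1$.

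**Extension to $H^*$.** Let $\Xi'$ be the linearization of $\Xi$ at $h_1$. The equation $\Xi'u=f$ has an analytic solution for every analytic $f$. To see this, repeat the two steps above: solve the time component on $t=0$, and then solve the spatial components together with the divergence of the equation. The leading coefficients are again those of (B.2) and (B.1), evaluated on $h_1$.

Now $\varphi_{(2)}=-q\,\Xi$ with $q\ne0$. For $j\ge2$, the coefficient of $s^{j+1}$ in $\varphi(h)$ is $-q\,\Xi'h_j$ plus an expression in $h_1,\dots,h_{j-1}$. So $h_1$ extends to a perturbative field in $H^*$.

**Division by $\Xi$.** Let $F$ be a polynomial of weight 3 which vanishes on all these solutions $h_1$. We show that $F=v(h)\cdot\Xi$ with $v$ polynomial.

Fix $(h,\partial h,\partial^2h)$ with $(h,\partial h)$ regular. The functions $F$, $\Xi_\nu$ and $\Sigma$ are affine in $\partial^3h$. By (B.1) and (B.2), the linear parts of $\Xi_\nu$ and $\Sigma$ are independent. Since $F$ vanishes on their common zero set,

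$$F=v\cdot\Xi+\sigma\Sigma$$

for some $v$ and $\sigma$ depending on the fixed values.

Restrict the linear parts to the directions $Z\in N$. That of $\Xi$ vanishes there, so that of $F$ equals $\sigma\,m|_N$. But the linear part of $F$ depends on $h$ alone, because $F$ has weight 3. The form $m|_N$ is an arbitrary nonzero form on a space of dimension greater than one. Hence $\sigma=0$, and comparison of the linear parts shows that $v$ depends on $h$ alone.

By continuity, $F=v(h)\cdot\Xi$ for all values of the derivatives when $h^{01}\ne0$. Evaluating at the $D$ values of Lemma 2 shows that $v$ is a polynomial. The identity therefore holds everywhere.

**Induction.** Assume that $\psi(h)=O(s^n)$ for every perturbative field in $H^*$. Suppose that we have found a polynomial matrix $Q(h)$, with $Q(0)=q$, such that

$$\varphi+Q^t\chi=F+O(h^{j+1}),$$

where $F$ has degree $j$ and $3\le j<n$. For $j=3$ we can take $Q=q$.

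On a perturbative field in $H^*$ we have $\varphi=0$ and $\chi=\psi=O(s^n)$. Hence $F(h_1)=0$. By the division property, $F$ can be removed by adding to $Q$ a term of degree $j-2$.

After finitely many steps $\varphi+Q^t\chi=O(h^n)$. Since $q\ne0$, the series $Q$ is invertible, and

$$\psi=\big(1-(Q^t)^{-1}\big)\varphi+O(h^n).$$

This is Condition B through order $n$. ∎

## Bibliography.

[1] R. H. Kraichnan, Phys. Rev. **98** (1955) 1118.

[2] S. N. Gupta, Phys. Rev. **96** (1954) 1683.

[3] R. P. Feynman, F. B. Morinigo and W. G. Wagner, *Feynman Lectures on Gravitation*, Addison-Wesley, 1995.

[4] S. Deser, Gen. Rel. Grav. **1** (1970) 9.

[5] A. López-Pinto, *Non standard spin 2 field theory*, arXiv:gr-qc/0410069.

[6] F. J. Belinfante, Physica **7** (1940) 449.

[7] Y. Kosmann, Ann. Mat. Pura Appl. **91** (1971) 317; J.-P. Bourguignon and P. Gauduchon, Commun. Math. Phys. **144** (1992) 581.

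[8] V. I. Ogievetsky and I. V. Polubarinov, Ann. Phys. (N.Y.) **35** (1965) 167.

[9] J. Fang and C. Fronsdal, J. Math. Phys. **20** (1979) 2264.

[10] R. M. Wald, Phys. Rev. D **33** (1986) 3613.

[11] N. Boulanger, T. Damour, L. Gualtieri and M. Henneaux, *Inconsistency of interacting, multi-graviton theories*, arXiv:hep-th/0007220.

[12] T. Padmanabhan, *From gravitons to gravity: myths and reality*, arXiv:gr-qc/0409089.

[13] L. M. Butcher, M. Hobson and A. Lasenby, *Bootstrapping gravity: a consistent approach to energy-momentum self-coupling*, arXiv:0906.0926.

[14] J. B. Pitts and W. C. Schieve, *Universally coupled massive gravity*, arXiv:gr-qc/0503051.

[15] C. Barceló, R. Carballo-Rubio and L. J. Garay, *Unimodular gravity and general relativity from graviton self-interactions*, arXiv:1401.2941.

[16] S. Nakajima and A. López-Pinto, *Deriving Feynman's consistency condition from his abandoned energy-momentum approach*, arXiv:2604.17601.

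[17] R. Bluhm, *Explicit versus spontaneous diffeomorphism breaking in gravity*, arXiv:1401.4515.
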